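# Gluing covariant differential calculi on quantum balls: all dimensions, optimal presentations and a de Rham theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calow and Matthes glued the covariant differential calculi of two quantum discs and described the result by generators and relations. We extend their theorem to quantum balls of every even dimension, and to gluings of products of balls along any finite coloured simplicial complex. The glued differential algebra is always a covariant differential calculus. We give an explicit finite presentation and determine the least possible degree of its relations. We prove that it is quasi-isomorphic, as a differential algebra, to the de Rham algebra of the corresponding classical space. In particular, the double of the quantum $2n$-ball has a $U_q(\mathfrak{su}_{n,1})$-covariant calculus of top degree $2n$, defined by first-order relations, with the cohomology of $S^{2n}$. Finally, for each $n$, gluing two quantum balls along arbitrary boundary isomorphisms gives exactly two C\*-algebras.

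## 1. Introduction

Algebras are unital and complex, and tensor products are graded. A *dga* is a nonnegatively graded differential algebra. A *calculus* is a dga generated, as a dga, by its degree-zero part.

### Previous results

Let $B$ be an algebra with a finite family of ideals $J_i$ having zero intersection, and let $\Gamma_i$ be calculi over $B/J_i$. Calow and Matthes [CM, Prop. 11] showed that there is a unique *adapted* calculus over $B$, that is, one that maps onto each $\Gamma_i$ and embeds in their product. It is *complete* if it contains every family of local forms that agree on overlaps. Completeness is automatic for two pieces. In general, they show only that the algebra of all such families is locally a calculus [CM, Prop. 13].

Their main application is the gluing of two quantum discs. Using work of Sheu, they identify its C\*-algebra with that of a Podleś sphere. They show that the adapted calculus is covariant under quantum $\mathfrak{su}_{1,1}$, and they present it by relations of degree at most two [CM, §4, Prop. 22]. This is the theorem we improve.

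Later work extended the degree-zero theory.

- Hajac and Zieliński [HZ] characterized the cocycle condition for gluing several algebras.
- Hajac, Matthes and Szymański [HMS] found a second, "mirror", gluing of two discs.
- Hong and Szymański [HS] constructed standard and mirror doubles of the quantum $2n$-ball for every $n$, with polynomial subalgebras. They proved that the two C\*-algebras are not stably isomorphic.
- Further C\*-algebraic gluings appear in [GQT, G].

These papers do not treat differential forms. Adapted calculi are used for principal bundles in [CM2].

The covariant calculus on a single ball is due to Shklyarov, Sinel'shchikov and Vaksman [SV, SSV], building on [PW, WZ]. Welk [We] classified families of $SU_q(n)$-covariant first-order calculi on odd quantum spheres and constructed higher forms for one of them. Woronowicz [Wo] computed the cohomology of his three-dimensional calculus on $SU_q(2)$. For $SU_q(2)$-covariant first-order calculi on Podleś spheres, see [BO] and its references. To my knowledge, the glued calculus has not been determined for balls of dimension greater than two, and no de Rham theorem for these gluings was known.

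### The construction

Fix $n\ge1$ and $0<q<1$. Let $\Omega$ be the $U_q(\mathfrak{su}_{n,1})$-covariant calculus on the quantum $2n$-ball, with generators $z_i$ and $w_i=z_i^*$; it is recalled in §2. Put
$$y=1-\sum_i z_iw_i .$$
Let $I$ be the differential ideal generated by $y$, and let $\Sigma=\Omega/I$. Then $\Sigma^0$ is the polynomial algebra of the Vaksman–Soibelman sphere $S^{2n-1}_q$ [HS, §3].

Now fix *colours* $c=1,\dots,m$, each with parameters $n_c\ge1$ and $0<q_c<1$. Write $\Omega_c,y_c,I_c,\Sigma_c$ for the corresponding objects. Let $\mathcal K$ be a finite simplicial complex, including the empty face. Give each vertex $v$ a colour $c(v)$, so that adjacent vertices have different colours. Some colours may be unused. For a face $\tau$ put
$$\Gamma_\tau=\bigotimes_{c\in c(\tau)}\Omega_c\ \otimes\bigotimes_{c\notin c(\tau)}\Sigma_c ,$$
with the factors always taken in the order of their colours. For $\tau'\subset\tau$ there is a quotient map $\Gamma_\tau\to\Gamma_{\tau'}$. The glued dga is
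$$\Gamma_{\mathcal K}=\{(\omega_\tau)_{\tau\in\mathcal K}:\ \omega_\tau\mapsto\omega_{\tau'}\text{ whenever }\tau'\subset\tau\}.$$
Each $\Omega_c$ maps diagonally to $\Gamma_{\mathcal K}$. For a vertex $v$, let $t_v\in\Gamma_{\mathcal K}^0$ have component $y_{c(v)}$ at the faces containing $v$, and $0$ at the others.

The classical counterpart is defined as follows. For each colour take a sphere $S_c=S^{2n_c-1}$, and attach to it a $2n_c$-ball $B_v$ for every vertex $v$ of that colour. In the product of these $m$ spaces put
$$Z_\tau=\prod_{v\in\tau}B_v\times\prod_{c\notin c(\tau)}S_c,\qquad Z_{\mathcal K}=\bigcup_{\tau\in\mathcal K} Z_\tau .$$

One colour and two vertices give $S^{2n}$, and the example of [CM] is the case $n=1$. The boundary of a simplex, bijectively coloured, gives the boundary of a product of balls. Bijective colourings with all $n_c=1$ give the moment-angle complexes [BP].

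### New results

**Theorem 1.** *For all these data the following hold.*

**(a)** *$\Gamma_{\mathcal K}$ is a calculus. It is the adapted calculus of the pieces $\Gamma_\tau$, with $\tau$ maximal, and it is complete.*

**(b)** *It is a $\bigotimes_cU_{q_c}(\mathfrak{su}_{n_c,1})$-covariant $\ast$-calculus of top degree $\dim Z_{\mathcal K}$.*

**(c)** *As a dga it is generated by the $z_i,w_i$ of each colour and the $t_v$, with the following defining relations.*

- **(R1)** *For each colour, the ball relations (1)–(3) of §2 and their adjoints.*
- **(R2)** *For each colour $c$, the relation $\sum_{c(v)=c}t_v=y_c$ and, among the generators of that colour,*
$$t_vz_i=q_c^2z_it_v,\qquad t_vw_i=q_c^{-2}w_it_v,\qquad [t_v,dz_i]=[t_v,dw_i]=0 .$$
- **(R3)** *$[f,g]=[f,dg]=0$ for generators $f,g$ of different colours.*
- **(R4)** *For each minimal non-face $\{v_1,\dots,v_k\}$, in any order, and each $1\le j\le k$,*
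$$t_{v_1}\cdots t_{v_j}\,dt_{v_{j+1}}\cdots dt_{v_k}=0 .$$

**(d)** *Let $s$ be the largest size of a minimal non-face, with $s=0$ if there is none. The differential ideal defining $\Gamma_{\mathcal K}$ in the universal calculus over $\Gamma^0_{\mathcal K}$ is generated in degrees $\le e$ if and only if $e\ge\max(1,s-1)$. In particular, first-order relations suffice exactly when $\mathcal K$ is a flag complex.*

**(e)** *There are quasi-isomorphisms of dgas*
$$\Gamma_{\mathcal K}\longleftarrow\mathcal M_{\mathcal K}\longrightarrow\mathcal A(Z_{\mathcal K}),$$
*where $\mathcal M_{\mathcal K}$ is finite-dimensional and $\mathcal A$ denotes Sullivan's complex polynomial forms. Thus $H^\bullet(\Gamma_{\mathcal K})\cong H^\bullet(Z_{\mathcal K};\mathbb C)$ as graded algebras. The quantum symmetry acts trivially on cohomology.*

For the double of the $2n$-ball, (R4) reads $t_1t_2=t_2t_1=t_1\,dt_2=t_2\,dt_1=0$. By (e), this double has a nonzero functional on $2n$-forms that vanishes on exact forms. The functional is unique up to scale and is invariant. Even for two discs the theorem strengthens [CM]: their four relations of degree two can be dropped, and the cohomology is determined.

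The main work is the analysis of the boundary calculus.

**Theorem 2.** *The calculus $\Sigma$ on $S_q^{2n-1}$ is $U_q(\mathfrak{su}_{n,1})$-covariant and has top degree $2n-1$. Each $\Sigma^k$ is a stably free left $\Sigma^0$-module of rank $\binom{2n-1}{k}$. The cohomology of $\Sigma$ is $\mathbb C$ in degrees $0$ and $2n-1$, and zero otherwise.*

We also complete the C\*-algebraic part of [CM, HMS, HS]. Let $A_q$ be the enveloping C\*-algebra of $\Omega^0$, and let $\partial A_q$ be its quotient by the closed ideal generated by $y$.

**Theorem 3.** *Fix $n$. As $p,q\in(0,1)$ and the $\ast$-isomorphism $\gamma:\partial A_q\to\partial A_p$ vary, the pullbacks $A_p\oplus_\gamma A_q$ form exactly two isomorphism classes. These are the standard and mirror spheres of [HS].*

The cohomology computation for Theorem 2 is modelled on Brieskorn's treatment of isolated hypersurface singularities [Br]. What makes it work here is to replace multiplication by the defining function with insertion between the holomorphic and antiholomorphic factors. The algebra $\mathcal M_{\mathcal K}$ is a variant of the finite model of toric topology [BP, Ch. 4]. Theorem 3 is an application of standard Brown–Douglas–Fillmore theory.

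## 2. The quantum ball

In §§2–3 we fix $n$ and $q$, and write
$$\lambda=q^{-2},\qquad [j]=1+\lambda+\dots+\lambda^{j-1},\qquad \xi_i=dz_i,\qquad\eta_i=dw_i .$$
The parameter called $q$ in [CM] and [HS] is our $q^2$.

The dga $\Omega$ is defined by the following relations and their adjoints, where $i<j$ and $k\ne l$:
$$z_iz_j=qz_jz_i,\quad \xi_kz_k=q^2z_k\xi_k,\quad \xi_jz_i=qz_i\xi_j,\quad \xi_iz_j=qz_j\xi_i+(q^2-1)z_i\xi_j,\tag{1}$$
$$w_kz_l=qz_lw_k,\qquad w_kz_k=q^2z_kw_k+(1-q^2)\Big(1-\sum_{h>k}z_hw_h\Big),\tag{2}$$
$$w_k\xi_l=q\xi_lw_k,\qquad w_k\xi_k=q^2\xi_kw_k-(1-q^2)\sum_{h>k}\xi_hw_h .\tag{3}$$
It is bigraded by the numbers of $\xi$'s and $\eta$'s, and (3) is the $(1,0)$-part of the differential of (2). Differentiating (1) gives
$$\xi_k^2=0,\qquad \xi_j\xi_i=-q\xi_i\xi_j .\tag{4}$$

We use two known facts [PW, WZ, SV, SSV]; the ball is the rank-one case of the matrix balls of [SSV]. Below, $z^\mu$ and $\xi_J$ denote ordered monomials, with $\mu\in\mathbb N^n$ and $J\subset\{1,\dots,n\}$.

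**(F1)** The subalgebra $\Omega^+$ generated by the $z_i,\xi_i$ has defining relations (1) and (4). Both $\{z^\mu\xi_J\}$ and $\{\xi_Jz^\mu\}$ are bases of it. With $\Omega^-=(\Omega^+)^*$, multiplication $\Omega^+\otimes\Omega^-\to\Omega$ is bijective.

**(F2)** $\Omega$ is a module $\ast$-algebra over $U_q(\mathfrak{su}_{n,1})$, and the action commutes with $d$. The generators $E_k,F_k,K_k^{\pm1}$, $1\le k\le n$, have coproducts
$$\Delta K_k=K_k\otimes K_k,\quad \Delta E_k=E_k\otimes1+K_k\otimes E_k,\quad \Delta F_k=F_k\otimes K_k^{-1}+1\otimes F_k .$$
Each $K_k$ scales $z_i$ and $w_i$ by mutually inverse factors, and $F_k(f^*)=\pm q^2(E_kf)^*$. For $k<n$,
$$K_kz_k=qz_k,\qquad E_kz_i=\delta_{i,k+1}q^{-1/2}z_k,\qquad E_kw_i=-\delta_{ik}q^{-3/2}w_{k+1}.$$
For $k=n$,
$$K_nz_n=q^2z_n,\qquad E_nz_i=-q^{1/2}z_nz_i,\qquad E_nw_i=\delta_{in}q^{-3/2}.$$

Put $r=\sum z_iw_i=1-y$, $\alpha=\sum\xi_iw_i$ and $\beta=\sum z_i\eta_i$, so that $dr=\alpha+\beta$. Let $\sigma$ be the algebra automorphism of $\Omega$ that sends $z_i\mapsto q^2z_i$ and $w_i\mapsto\lambda w_i$ and fixes $\xi_i,\eta_i$. It does not commute with $d$.

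**Lemma 4.** *We have $y\omega=\sigma(\omega)y$ for all $\omega\in\Omega$. Consequently $I=\Omega y+\Omega\,dy$. This ideal is stable under $\ast$ and under $U_q(\mathfrak{su}_{n,1})$.*

*Proof.* Applying (2) and (3), and then (1), gives
$$rz_i=q\sum_{k\ne i}z_kz_iw_k+q^2z_i^2w_i-(1-q^2)\sum_{k>i}z_iz_kw_k+(1-q^2)z_i=q^2z_ir+(1-q^2)z_i,$$
$$r\xi_i=q\sum_{k\ne i}z_k\xi_iw_k+q^2z_i\xi_iw_i-(1-q^2)\sum_{k>i}z_i\xi_kw_k=\xi_ir .$$
These identities and their adjoints prove the first claim. Hence $\Omega y$ is a two-sided $\ast$-ideal, and $I=\Omega y+d(\Omega y)=\Omega y+\Omega\,dy$.

By (F2), $K_ky=y$ for all $k$, $E_ky=0$ for $k<n$, and $E_ny=-q^{1/2}z_ny$. Also $F_ky=\pm q^2(E_ky)^*\in\Omega y$. So $\Omega y$ is stable under the action, and therefore so is $I$. ∎

## 3. The boundary calculus

### 3.1 Insertion operators

Let $\Omega\to P$ be a morphism of dgas, which we omit from the notation. For homogeneous $x\in P$, (F1) lets us define a linear map $M_x:\Omega\to P$ by
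$$M_x(ab)=(-1)^{|x||a|}\,a\,x\,b\qquad(a\in\Omega^+,\ b\in\Omega^-).$$
The Leibniz rule gives
$$dM_x-(-1)^{|x|}M_xd=M_{dx}.\tag{5}$$
For $P=\Omega$ put
$$R=M_r,\qquad D=M_{dr}.$$
Then $M_y=1-R$, $M_{dy}=-D$, $dR-Rd=D$ and $dD=-Dd$.

The *weight* of a basis monomial of $\Omega^+\otimes\Omega^-$ is its total number of letters. This is a vector space grading of $\Omega$. The differential preserves it, while $R$ and $D$ raise it by two.

Call $t\in P^0$ *admissible* if
$$t\omega=\sigma(\omega)t\quad(\omega\in\Omega),\qquad t^2=yt,\qquad t\,dt=t\,dy,\qquad dt\,t=dy\,t .$$
For example, $y\in\Omega$ is admissible. Since $\sigma$ preserves $\Omega^\pm$, an admissible $t$ satisfies $M_t\Omega=\Omega t=t\Omega$. Applying $d$ and using (5), we get
$$M_t\Omega+M_{dt}\Omega=\Omega t+\Omega\,dt=t\Omega+dt\,\Omega .\tag{6}$$
In particular, $\Omega y=(1-R)\Omega$ and $I=(1-R)\Omega+D\Omega$.

**Lemma 5.** *If $t$ is admissible, then*
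$$M_tD+M_{dt}(1-q^2R)=0,\qquad M_{dt}D=0 .$$
*In particular, $DR=\lambda RD$ and $D^2=0$.*

*Proof.* By the definitions, $M_tD=M_X$ and $M_{dt}R=M_{X'}$, where
$$X=\sum_i(\xi_itw_i+z_it\eta_i)=(\lambda\alpha+\beta)t,\qquad X'=\sum_iz_i\,dt\,w_i .$$
We have $\sum z_itw_i=\lambda rt=\lambda(t-t^2)$. Differentiating gives
$$q^2(X+X')=dt-d(t^2).$$
On the other hand,
$$d(t^2)=dy\,t+t\,dy=-(\alpha+\beta)t-(\lambda\alpha+q^2\beta)t=-(1+q^2)X .$$
Thus $X+dt-q^2X'=0$, which is the first identity. By (5), its graded commutator with $d$ is $(1+q^2)M_{dt}D=0$. The last assertion is the case $t=y$. ∎

### 3.2 Two exactness lemmas

Write $\xi_{\rm top}=\xi_1\cdots\xi_n$, $\eta_{\rm top}=\eta_1\cdots\eta_n$ and $\mathrm{vol}=\xi_{\rm top}\eta_{\rm top}$.

**Lemma 6.** *$\ker D=D\Omega\oplus\mathbb C\,\mathrm{vol}$.*

*Proof.* The decomposition $D=M_\alpha+M_\beta$ by bidegree makes $\Omega$ a bounded double complex.

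Use the basis $\xi_{J'}z^\mu\eta_Jw^{\mu'}$. The operator $M_\beta$ leaves $J'$ and $\mu'$ unchanged. Up to signs, $(\Omega,M_\beta)$ is therefore a direct sum of copies of the Koszul complex with basis $z^\mu\eta_J$ and differential
$$\delta=\sum_i\delta_i,\qquad \delta_i(z^\mu\eta_J)=z^\mu z_i\,\eta_i\eta_J .$$
Here $\delta_i(z^\mu\eta_J)$ is zero if $i\in J$. Otherwise it is a nonzero multiple of $z^{\mu+e_i}\eta_{J\cup\{i\}}$.

This complex splits according to the vector $\mu-\mathbf 1_J\in\mathbb Z^n$. Consider a summand for which some coordinate $i$ of this vector is nonnegative. Write it as $C_0\oplus C_1$, according as $i\notin J$ or $i\in J$. The component $C_0\to C_1$ of $\delta$ is $\delta_i$, which is bijective. So the summand equals $C_0\oplus\delta C_0$, with $\delta$ injective on $C_0$, and it is acyclic. The only remaining summand is $\mathbb C\eta_{\rm top}$.

By (F1), the classes of $\xi_Jw^\mu\eta_{\rm top}$ therefore form a basis of the $M_\beta$-cohomology. The operator $M_\alpha$ acts on them by
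$$\xi_Jw^\mu\eta_{\rm top}\longmapsto(-1)^{|J|}\sum_i\xi_J\xi_i\,w_iw^\mu\eta_{\rm top}.$$
The same argument applies to this complex and leaves only $\mathbb C\,\mathrm{vol}$. The spectral sequence of the double complex gives the result. ∎

**Lemma 7.** *The complex $(\Omega,d)$ is acyclic in every positive weight. There is a form $u$ of degree $2n-1$ and weight $2n$, fixed by all $K_k$, such that*
$$du=[n]\,\mathrm{vol},\qquad Du=\lambda^nR\,\mathrm{vol},\qquad u^2=0 .$$

*Proof.* We use a $q$-analogue of contraction with the Euler field. Define $\iota$ on $\Omega^+$ by $\iota z_i=0$, $\iota\xi_i=z_i$ and
$$\iota(aa')=\iota(a)a'+(-1)^{|a|}\lambda^{\operatorname{wt}(a)}a\,\iota(a').$$
To see that $\iota$ is well defined, apply this rule to the six relations in (1) and (4), each written as left side minus right side. The first two give $0$. The other four give
$$z_jz_i-q^{-1}z_iz_j,\qquad \lambda z_iz_j-q^{-1}z_jz_i,\qquad z_k\xi_k-\lambda\xi_kz_k,$$
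$$z_j\xi_i-\lambda\xi_jz_i+qz_i\xi_j-q^{-1}\xi_iz_j ,$$
and all of these vanish by (1).

The operator $L=d\iota+\iota d$ fixes each $z_i$ and $\xi_i$, and it satisfies $L(aa')=L(a)a'+\lambda^{\operatorname{wt}(a)}aL(a')$. So $L=[\ell]$ in weight $\ell$, and $H(\Omega^+)=\mathbb C$. Taking adjoints gives $H(\Omega^-)=\mathbb C$. The first claim follows from (F1) and the Künneth formula.

Put $u=\iota(\xi_{\rm top})\eta_{\rm top}$. Then $du=L(\xi_{\rm top})\eta_{\rm top}=[n]\,\mathrm{vol}$. Applying $\iota$ to $\xi_{\rm top}\xi_i=0$ gives
$$(-1)^{n-1}\iota(\xi_{\rm top})\xi_i=\lambda^n\xi_{\rm top}z_i .$$
Since $M_\beta u=0$, it follows that $Du=M_\alpha u=\lambda^nR\,\mathrm{vol}$.

For every $i$, each monomial of $u$ contains $\eta_i$ and exactly one of $z_i,\xi_i$. Hence $K_ku=u$. If $n\ge2$, then $u^2=0$ for degree reasons. If $n=1$, then $u^2=z\eta z\eta=q^2z^2\eta^2=0$. ∎

We can now find all relations between the two generators of $I$.

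**Lemma 8.** *For $f,g\in\Omega$, we have $M_yf+M_{dy}g=0$ if and only if there are $h,h'\in\Omega$ with*
$$f=Dh,\qquad g=(1-q^2R)h+Dh' .$$

*Proof.* Sufficiency follows from Lemma 5.

Conversely, suppose $(1-R)f=Dg$. The operator $R$ acts on the weight-graded space $\Omega/D\Omega$ and raises weight. So $1-R$ is injective on this space, and $f=Dh$ for some $h$. Since $(1-R)D=D(1-q^2R)$, Lemma 6 gives
$$g-(1-q^2R)h\in D\Omega+\mathbb C\,\mathrm{vol}.$$
Finally, $\mathrm{vol}=(1-q^2R)\mathrm{vol}+q^{2n+2}Du$ and $D\,\mathrm{vol}=0$. So a multiple of $\mathrm{vol}$ can be absorbed into $h$ and $h'$. ∎

### 3.3 Proof of Theorem 2

Covariance follows from Lemma 4.

*Cohomology.* Put $Q=\Omega/\ker D$. Both $d$ and $R$ descend to $Q$, and they commute there because $dR-Rd=D$. We have $\mathrm{vol}=(1-R)\mathrm{vol}+q^{2n}Du\in I$. By Lemma 6, therefore, $I=(1-R)\Omega+\ker D$. As $R$ raises weight, we obtain an exact sequence of complexes
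$$0\to Q\xrightarrow{\,1-R\,}Q\to\Sigma\to0 .\tag{7}$$
In particular $\Sigma^{2n}=0$, because $D$ kills $\Omega^{2n}$.

Let subscripts denote weight, so that $Q_0=\mathbb C$ and $Q_{-1}=0$. The decomposition in Lemma 6 is a direct sum of $d$-complexes. Moreover, $D$ identifies $Q$ with $D\Omega$, raising degree by one and weight by two. For $\ell>0$ the complex $\Omega_\ell$ is acyclic. The connecting map of $0\to\ker D\to\Omega\to Q\to0$ is therefore an isomorphism
$$H^k(Q_\ell)\cong H^k(Q_{\ell-2})\oplus\begin{cases}\mathbb C\,\mathrm{vol}&\text{if }(k,\ell)=(2n-1,2n),\\0&\text{otherwise.}\end{cases}\tag{8}$$

Lemma 5 gives $dR^j=R^jd+[j]R^{j-1}D$. Using Lemma 7 and $[n]+\lambda^n[j]=[n+j]$, we find for $j\ge1$
$$d(R^j1)=[j]\lambda^{1-j}\,D(R^{j-1}1),$$
$$d(R^ju)=[n+j]\,R^j\mathrm{vol}=[n+j]\lambda^{1-n-j}\,D(R^{j-1}u).$$
Also $du=[n]\,\mathrm{vol}$. All these coefficients are nonzero. By (8) and induction on the weight, the classes of $R^j1$ and $R^ju$, for $j\ge0$, form a basis of $H(Q)$.

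Thus $H(Q)$ is a free $\mathbb C[R]$-module on $1$ and $u$. The long exact sequence of (7) now gives
$$H(\Sigma)=\mathbb C\,1\oplus\mathbb C\,u .\tag{9}$$

*Module structure.* Relations (3) express the products $w_k\xi_l$ in terms of the products $\xi_iw_j$ by an invertible triangular matrix. For fixed $|\mu|$ and $|J|$, the monomials $w^\mu\xi_J$ therefore span the same finite-dimensional space as the monomials $\xi_Jw^\mu$. By (F1), the $\xi_J\eta_{J'}$ form a left $\Omega^0$-basis of $\Omega$. Hence $\bar\Omega^k=\Omega^k/\Omega^ky$ is free over $\Sigma^0$ of rank $\binom{2n}k$. Rank is well defined because $\Sigma^0$ has the character
$$\chi(z_i)=\chi(w_i)=\delta_{in}.$$

For a scalar $\kappa\ne0$ put $\rho_\kappa=\alpha+\kappa\beta$. We claim that
$$\omega\rho_\kappa\in\Omega y\iff\omega\in\Omega y+\Omega\rho_{q^2\kappa}.\tag{10}$$
Differentiate $y\omega=\sigma(\omega)y$ and separate bidegrees. This gives $\rho_\kappa\omega\equiv(-1)^{|\omega|}\sigma(\omega)\rho_\kappa$ modulo $\Omega y$. Define a linear bijection $T$ of $\Omega$ by $T(ab)=a\sigma^{-1}(b)$, for $a\in\Omega^+$ and $b\in\Omega^-$. Then
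$$\omega\rho_\kappa\equiv(-1)^{|\omega|}M_{\rho_\kappa}T\omega\pmod{\Omega y}.\tag{11}$$
By (11) and Lemma 8, $\omega\rho_1\in\Omega y$ if and only if $T\omega\in(1-q^2R)\Omega+D\Omega$. Now
$$T(1-R)=(1-q^2R)T,\qquad TM_{\rho_{q^2}}=q^2DT .$$
So the condition is equivalent to $\omega\in\Omega y+M_{\rho_{q^2}}\Omega$. By (11), this proves (10) for $\kappa=1$. The algebra automorphism that scales every $\eta_i$ by $\kappa$ and fixes the $z_i,w_i,\xi_i$ gives the general case.

Fix $k\ge1$. Map $\bar\Omega^j\to\bar\Omega^{j+1}$ by right multiplication by $\rho_\kappa$ with $\kappa=q^{2(k-1-j)}$. By (10),
$$0\to\bar\Omega^0\to\bar\Omega^1\to\dots\to\bar\Omega^{2n}\to0$$
is an exact sequence of free left modules, so it splits. By Lemma 4, the cokernel of $\bar\Omega^{k-1}\to\bar\Omega^k$ is $\Sigma^k$. Hence $\Sigma^k$ is stably free of rank
$$\sum_{j\le k}(-1)^{k-j}\binom{2n}{j}=\binom{2n-1}{k}.$$
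This proves Theorem 2. ∎

## 4. Proof of Theorem 1

### 4.1 A decomposition, and part (b)

Choose graded vector space splittings $\Omega_c=C_c\oplus I_c$, and identify $C_c$ with $\Sigma_c$. For any set $\tau$ of vertices with distinct colours, put
$$W_\tau=\bigotimes_{c\in c(\tau)}I_c\ \otimes\bigotimes_{c\notin c(\tau)}C_c .$$
Then $\Gamma_\tau=\bigoplus_{\tau'\subset\tau}W_{\tau'}$, and the quotient maps are coordinate projections. A compatible family has the same $W_{\tau'}$-component at every face containing $\tau'$. So, as graded vector spaces,
$$\Gamma_{\mathcal K}=\bigoplus_{\tau\in\mathcal K}W_\tau .\tag{12}$$

In particular, $\Gamma_{\mathcal K}\to\Gamma_\tau$ is onto. Its kernel $N_\tau$ is the sum of the $W_{\tau'}$ with $\tau'\not\subset\tau$, and hence
$$N_\tau+N_{\tau'}=N_{\tau\cap\tau'}.\tag{13}$$

By Lemma 4, all the quotient maps are equivariant $\ast$-morphisms, so $\Gamma_{\mathcal K}$ inherits the action and the involution. By Theorem 2, its top degree is
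$$\sum_c(2n_c-1)+\max_{\tau\in\mathcal K}|\tau|=\dim Z_{\mathcal K}.$$
This proves (b), given that $\Gamma_{\mathcal K}$ is a calculus, which we show next.

### 4.2 Parts (c) and (a)

Let $P$ be the dga defined by the generators and relations in (c). The relations hold in each $\Gamma_\tau$. For (R2) this follows from Lemma 4, and for (R4) it holds because no face contains a non-face. So there is a morphism $\pi:P\to\Gamma_{\mathcal K}$. By (R1) there are also morphisms $\Omega_c\to P$.

Two distinct vertices $v,v'$ of the same colour form a minimal non-face. By (R4) and its differential,
$$t_vt_{v'}=t_v\,dt_{v'}=dt_v\,t_{v'}=dt_v\,dt_{v'}=0\quad\text{in }P.\tag{14}$$
Together with (R2), this shows that each $t_v$ is admissible for $\Omega_{c(v)}\to P$.

For $c=c(v)$, define $\phi_v:I_c\to P$ by
$$\phi_v(M_{y_c}f+M_{dy_c}g)=M_{t_v}f+M_{dt_v}g .$$
This is well defined. Indeed, if the argument is zero, then Lemma 8 turns the right side into
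$$\big(M_{t_v}D+M_{dt_v}(1-q_c^2R)\big)h+M_{dt_v}Dh',$$
which vanishes by Lemma 5.

By (6), the space
$$P_v=\phi_v(I_c)=\Omega_ct_v+\Omega_c\,dt_v=t_v\Omega_c+dt_v\,\Omega_c$$
is an $\Omega_c$-bimodule. By (14), $P_vP_{v'}=0$ for distinct $v,v'$ of colour $c$. Substituting $t_v=y_c-\sum_{v'\ne v}t_{v'}$, where the sum runs over vertices of colour $c$, then gives $P_vP_v\subset P_v$.

Hence the image of $\Omega_c$ and the spaces $P_v$ of colour $c$ span a subalgebra. It contains all generators of colour $c$ and their differentials. By (R2), the image of any $x\in I_c$ in $P$ is $\sum_{c(v)=c}\phi_v(x)$. So this subalgebra is already spanned by the image of $C_c$ and the $P_v$.

For a set $\tau$ of vertices with distinct colours, define $\Phi_\tau:W_\tau\to P$ as follows. For each $v\in\tau$, apply $\phi_v$ to the factor of colour $c(v)$. Apply $\Omega_c\to P$ to the other factors, and multiply.

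By (R3), the subalgebras of different colours graded-commute. So the images of the $\Phi_\tau$ span $P$. If $\tau\notin\mathcal K$, then $\tau$ contains a minimal non-face, and (R4) together with its differential gives $\Phi_\tau=0$. Therefore
$$\Phi=\sum_{\tau\in\mathcal K}\Phi_\tau:\ \bigoplus_{\tau\in\mathcal K}W_\tau\to P$$
is onto.

For $x\in W_\tau$, the component of $\pi\Phi(x)$ at a face $\tau'$ is $x$ if $\tau\subset\tau'$, and zero otherwise. Thus $\pi\Phi$ is the isomorphism (12). It follows that $\pi$ is an isomorphism, which proves (c).

In particular, $\Gamma_{\mathcal K}$ is a calculus. It maps onto each $\Gamma_\tau$ with $\tau$ maximal, and it embeds in their product. So it is the adapted calculus, by the uniqueness in [CM, Prop. 11]. By (13), the overlap of two pieces is $\Gamma_{\tau\cap\tau'}$. A family on the maximal faces that agrees on these overlaps restricts unambiguously to all faces, and so lies in $\Gamma_{\mathcal K}$. This proves (a).

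### 4.3 Part (d)

The relations in (c) have degree at most $\max(1,s-1)$, which proves sufficiency.

Conversely, suppose the defining ideal is generated in degrees $\le e$. Then $e\ge1$, because $\Gamma_{\mathcal K}$ has finite top degree and the universal calculus does not. So assume $s\ge3$, and let $\nu$ be a minimal non-face of size $s$. Its vertices are pairwise adjacent, so $\mathcal K'=\mathcal K\cup\{\nu\}$ is again a coloured complex of the permitted kind. By (12), the map $\Gamma_{\mathcal K'}\to\Gamma_{\mathcal K}$ is onto. Its kernel is identified with the ideal
$$N=\bigotimes_{c\in c(\nu)}I_c\ \otimes\bigotimes_{c\notin c(\nu)}\Sigma_c\ \subset\ \Gamma_\nu .$$

Write $\Omega_{\rm u}$ for the universal calculus. The kernel of the surjection $\Omega_{\rm u}(\Gamma^0_{\mathcal K'})\to\Omega_{\rm u}(\Gamma^0_{\mathcal K})$ is generated, as a differential ideal, in degree zero. So the kernel of $\Omega_{\rm u}(\Gamma^0_{\mathcal K'})\to\Gamma_{\mathcal K}$ is generated in degrees $\le e$. Since $\Gamma_{\mathcal K'}$ is a calculus, the same is true of $N$. As an ordinary ideal, $N$ is then generated in degrees $\le e+1$. Consequently the quotient
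$$N/(\Gamma_\nu^{>0}N+N\Gamma_\nu^{>0})=\bigotimes_{c\in c(\nu)}\bar I_c\ \otimes\bigotimes_{c\notin c(\nu)}\Sigma^0_c,\qquad \bar I_c=I_c/(\Omega_c^{>0}I_c+I_c\Omega_c^{>0}),$$
vanishes above degree $e+1$.

However, $\bar I_c^1=I_c^1/\Omega_c^1y_c$ is the kernel of $\bar\Omega_c^1\to\Sigma_c^1$. It is nonzero, because these modules have ranks $2n_c$ and $2n_c-1$. The displayed quotient is therefore nonzero in degree $s$. Hence $e\ge s-1$, which proves (d).

### 4.4 Part (e)

Let $\mathcal M_c$ be the dga with basis $1,x_c,dx_c$, where $|x_c|=2n_c-1$ and all products of elements of positive degree vanish. Apply the construction of §1 to the pairs $(\mathcal M_c,\mathbb C\,dx_c)$ in place of $(\Omega_c,I_c)$. This gives finite-dimensional dgas $\mathcal M_\tau$ and $\mathcal M_{\mathcal K}$, and the analogue of (12) holds for them.

*The quantum map.* Let $u_c$ be the form of Lemma 7. We have $u_c^2=0$, and products of $du_c$ with forms of positive degree vanish. So $x_c\mapsto u_c$ defines a dga morphism $\mathcal M_c\to\Omega_c$, and it sends $dx_c$ into $I_c$. It is a quasi-isomorphism by Lemma 7. The induced map $\mathcal M_c/\mathbb C\,dx_c\to\Sigma_c$ is a quasi-isomorphism by (9). The Künneth formula gives compatible quasi-isomorphisms $\mathcal M_\tau\to\Gamma_\tau$, and hence a morphism $\mathcal M_{\mathcal K}\to\Gamma_{\mathcal K}$.

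*The classical map.* Model $(B_v,S_c)$ by the standard $2n_c$-simplex and its boundary, regarded as simplicial sets. We use the standard properties of $\mathcal A$ [FHT, §10]: it computes the cohomology algebra, compatible forms on subcomplexes glue, and restriction to a subcomplex is onto.

Send $x_c$ to a polynomial $(2n_c-1)$-form on the simplex whose differential has nonzero integral. By Stokes' theorem, its restriction generates $H^{2n_c-1}(S_c)$. The product relations of $\mathcal M_c$ hold for parity and degree reasons. External products give compatible quasi-isomorphisms $\mathcal M_\tau\to\mathcal A(Z_\tau)$. Since $Z_\tau\cap Z_{\tau'}=Z_{\tau\cap\tau'}$, they glue to a morphism $\mathcal M_{\mathcal K}\to\mathcal A(Z_{\mathcal K})$.

*Both maps are quasi-isomorphisms.* We use induction on the number of faces. If $\mathcal K$ has a single maximal face, possibly empty, the claim has just been proved. Otherwise $\mathcal K=\mathcal K_1\cup\mathcal K_2$ with proper subcomplexes $\mathcal K_1,\mathcal K_2$. By (12), the sequence
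$$0\to\Gamma_{\mathcal K}\to\Gamma_{\mathcal K_1}\oplus\Gamma_{\mathcal K_2}\to\Gamma_{\mathcal K_1\cap\mathcal K_2}\to0$$
is exact. So are the corresponding sequences for $\mathcal M$ and $\mathcal A$, and our maps are morphisms between these sequences. The five lemma completes the induction.

Finally, every $K_k$ of every colour fixes the image of $\mathcal M_{\mathcal K}$, so it acts as the identity on cohomology. The relations $K_kE_k=q_c^2E_kK_k$ and $K_kF_k=q_c^{-2}F_kK_k$ then force $E_k$ and $F_k$ to act as zero. This proves (e) and completes the proof of Theorem 1. ∎

**Remark 9 (two discs).** The generators of [CM] are $f_1=z$, $f_{-1}=w$ and $f_0=1-t_1$. Our relations are equivalent to their relations of degrees zero and one. Their additional relations of degree two are unnecessary, and in the arXiv version they also need correction. That version uses $(d(zw))^2=(1-q^2)\xi\eta$, whereas the relations give $(d(zw))^2=(wz-q^{-2}zw)\xi\eta$.

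**Remark 10 (unequal parameters).** Part (e) can fail if balls sharing a boundary have different parameters. For two such discs, the overlap calculus has no forms of positive degree [CM, §4]. Lemma 7 and the Mayer–Vietoris sequence then give $H^1\cong\mathbb C[z,z^{-1}]/\mathbb C$.

## 5. Proof of Theorem 3

We use the following results of [HS, §§3 and 5].

- Both $A_q$ and $\partial A_q$ are C\*-algebras of finite graphs that do not depend on $q$. In particular, they are separable and nuclear, and they satisfy the universal coefficient theorem.
- The kernel of $A_q\to\partial A_q$ is the unique essential ideal isomorphic to the compact operators $\mathbb K$.
- $K_0(A_q)=\mathbb Z[1]$ and $K_1(A_q)=0$.
- The standard and mirror doubles are not isomorphic.

By the first two facts we may assume $p=q$. Write $A=A_q$ and $S=\partial A_q$.

The character $\chi$ of §3.3 extends to $S$, so $K_0(A)\to K_0(S)$ is injective. The six-term sequence then gives $K_0(S)\cong\mathbb Z$, and shows that the index map $K_1(S)\to K_0(\mathbb K)=\mathbb Z$ is bijective. Thus every automorphism $\gamma$ of $S$ acts on $K_1(S)$ by a sign.

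We claim that $\gamma$ lifts to an automorphism of $A$ when this sign is $+1$. Let $b$ be the Busby invariant of $A$, a unital embedding of $S$ in the Calkin algebra. Then $b$ and $b\gamma$ have the same index map. Since $K_0(S)$ is free, the universal coefficient theorem shows that they have the same class in $\operatorname{Ext}(S)$ [Bl, §23.1].

By Voiculescu's theorem, a unital essential extension by $\mathbb K$ absorbs every extension defined by a unital representation. Moreover, two unital essential extensions with the same class are conjugate by a unitary of the Calkin algebra [Bl, §§15.12–15.14]. So $b\gamma=\operatorname{Ad}(V)\circ b$ for such a unitary $V$.

By absorption, $b$ is unitarily equivalent to $b\oplus\chi(\cdot)1$, where the second summand acts on $\ell^2(\mathbb N)$. Powers of the shift on that summand show that the commutant of $b(S)$ in the Calkin algebra contains unitaries of every index. After multiplying $V$ by one of these, we may assume that $V$ has index zero. Then $V$ lifts to a unitary operator. Conjugation by this operator preserves $A$, which is the preimage of $b(S)$, and induces $\gamma$ on $S$. This proves the claim.

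Write $A\oplus_\gamma A=\{(a,a'):\bar a=\gamma(\bar a')\}$, where the bar denotes the image in $S$. If $\gamma$ and $\gamma'$ have the same sign, let $\psi$ be a lift of $\gamma'^{-1}\gamma$. Then $(a,a')\mapsto(a,\psi(a'))$ is an isomorphism $A\oplus_\gamma A\to A\oplus_{\gamma'}A$. So there are at most two classes, and the standard and mirror doubles provide two. ∎
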